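# A short elementary proof of Xia's conditions for flag-transitive projective planes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xia proved that if a finite non-Desarguesian flag-transitive projective plane of order $n$ exists, then $n\equiv 8\pmod{24}$ and two explicit polynomial systems are solvable in characteristic $3$. We give a short proof of the full theorem. Like Xia's, it starts from Kantor's reduction to difference sets. After that it uses only counting and first facts about finite fields. It needs no $3$-adic numbers, no Davenport–Hasse formula and no theorems on difference sets. It also shows that the two systems are equivalent.

## 1. Introduction

A projective plane is *flag-transitive* if its collineation group is transitive on incident point–line pairs. It is conjectured that every finite flag-transitive plane is Desarguesian; see [MWX, TZ]. Xia [X1, Theorem 1.3] found the following conditions on a counterexample. All subscripts are read modulo $n$.

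**Theorem (Xia).** *Suppose there is a finite non-Desarguesian flag-transitive projective plane of order $n$ with $v$ points. Then $v=n^2+n+1$ is prime, $n\equiv8\pmod{24}$, $n>8$, and the following hold.*

**(a)** *There are a finite field $\mathbb F$ of characteristic $3$ and $x,x_1,\dots,x_{n-1}\in\mathbb F$ with $x^n=1$ and*

$$
\begin{aligned}
&\text{(A1)}&&x_{3s}=x^sx_s^3, &&1\le s\le n-1,\\
&\text{(A2)}&&\sum_{\substack{t=1\\ t\ne 2s}}^{n-1}(-1)^tx_tx_{2s-t}=2x_{2s}, &&1\le s\le n/2-1,\\
&\text{(A3)}&&x_sx_{n-s}=(-1)^s, &&1\le s\le n/2,\\
&\text{(A4)}&&x_sx_{s+n/2}=x_{2s}x_{n/2}, &&1\le s\le n/2-1.
\end{aligned}
$$

**(b)** *There are a positive even divisor $\sigma$ of $n$ and $y_0,\dots,y_{n-1}\in\mathbb F_{3^{n/\sigma}}$ with*

$$
\begin{aligned}
&\text{(B1)}&&y_{s+\sigma}=y_s^3, &&0\le s\le n-1,\\
&\text{(B2)}&&y_sy_{s+n/2}=-1, &&0\le s\le n/2-1,\\
&\text{(B3)}&&\sum_{t=0}^{n-1}y_ty_{s+t}=0, &&0\le s\le n/2-1,\\
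&\text{(B4)}&&\sum_{t=0}^{n-1}(-1)^ty_ty_{2s-t}=(y_s+y_{s+n/2})\sum_{t=0}^{n-1}(-1)^ty_t, &&0\le s\le n/2-1.
\end{aligned}
$$

### The common starting point

Both Xia's proof and ours begin with the following published result. It is due mainly to Kantor [K], and appears in this form as [MWX, Theorem 2.6].

**Kantor's reduction.** *If there is a non-Desarguesian flag-transitive plane of finite order $n$, then $n>8$ is even, $v=n^2+n+1$ is prime, and the subgroup $H$ of order $n+1$ in $\mathbb F_v^\times$ has the following property.*

> **(D)** *Every nonzero element of $\mathbb F_v$ equals $h-h'$ for exactly one pair $(h,h')\in H\times H$.*

This is the only non-elementary result we use. It supplies the primality of $v$ and the bound $n>8$. The congruence and the two systems remain to be proved. The appendix recalls how the reduction follows from Kantor's group-theoretic statement.

### The previous proof, and what is new

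The only earlier proof I know is Xia's. It passes through eight lemmas and an intermediate theorem. It starts from identities for Gauss sums in characteristic $0$, transforms them into identities for Gauss periods, and reduces both families modulo the maximal ideal of a $3$-adic ring.

We go in the opposite direction. We write down sums over the cosets of $H$ directly in characteristic $3$, and verify (b) by multiplying them out. Part (a) is then a formal consequence of (b). Up to normalisation the solutions are Xia's, but in this order no result about Gauss sums is needed. We also read the congruence on $n$ directly from (D).

| Conclusion | Tools in [X1] | Argument here |
|---|---|---|
| $2\in H$ and $3\mid n+1$ | First Multiplier Theorem and a theorem of Lehmer | uniqueness in (D), and one product |
| $8\mid n$ | a theorem of Jungnickel and Vedder | one count modulo $4$, and the quadratic character of $2$ |
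| passage to characteristic $3$ | $3$-adic Gauss sums and residue fields | not needed |
| (B1)–(B3) | Gauss-sum identities, [X2, Theorem 3.3] and Fourier inversion | one line each |
| (B4) | Davenport–Hasse product formula and Fourier inversion | the roots of a quadratic |
| (a) | derived from the Gauss-sum identities | follows from (b) |

Section 2 contains the whole proof. Section 3 adds a new by-product: (a) and (b) are equivalent for every $n\equiv8\pmod{24}$, whether or not a plane exists. Hence Conjectures 5.1 and 5.2 of [X1], which assert that the respective systems have no solution for $n>8$, are equivalent. We do not settle them.

Several ingredients are classical, and we prove each one where it is used.

- The fact that $2\in H$, and the distribution of the elements $1-h$ among the cosets of $H$, go back to Lehmer [L].
- The count modulo $4$ is an arithmetic form of a hyperoval argument, an idea of Jungnickel and Vedder [JV].
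- Equation (B2) is the usual character identity for a difference set; compare [TZ].
- Identity (1) below is the elementary route to Salié's sum [S] taken by Williams [W]. The connection between Salié-type sums and the Davenport–Hasse formula is explained by Duke [Du].

## 2. Proof of the theorem

By Kantor's reduction we may assume that $n>2$ is even, $v=n^2+n+1$ is prime, and (D) holds.

Since $|H|=n+1$ is odd, squaring permutes $H$, and $-1\notin H$. So $H$ consists of squares, and $-H$ is the unique element of order $2$ in the cyclic group $Q=\mathbb F_v^\times/H$ of order $n$.

### Step 1. The congruence $n\equiv8\pmod{24}$

**We have $2\in H$.** Write $1=a-b$ with $a,b\in H$. Then also $1=a/b-1/b$. Uniqueness in (D) gives $a=a/b$, so $b=1$ and $a=2$.

**We have $3\mid n+1$.** The $n$ elements $1-h$, for $h\in H\setminus\{1\}$, lie in distinct cosets of $H$. Indeed, if $1-h=k-kh'$ with $k\in H$, then $k=1$ and $h=h'$ by (D). So they represent each element of $Q$ once. Pairing the elements of $Q$ with their inverses shows that their product lies in $-H$.

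This product is $n+1$, as we see by putting $T=1$ in
$$\prod_{h\in H\setminus\{1\}}(T-h)=1+T+\dots+T^n .$$
Hence $n^2=-(n+1)$ lies in $H$. In $\mathbb F_v$ we have $n^3=1\ne n$, so $n^2$ has order $3$. Thus $3$ divides $|H|=n+1$.

**We have $8\mid n$.** Put $H_0=H\cup\{0\}$. For $u\in\mathbb F_v$, let $N(u)$ be the number of pairs $(h,a)\in H\times H_0$ with $h+a=u$. This number is even: match $(h,a)$ with $(a,h)$ when $a\notin\{0,h\}$, and match $(h,h)$ with $(2h,0)$.

Since $v>2n+3$, we can choose $z\notin H_0\cup(-H)$. Count the solutions of
$$(h+a)-(h'+a')=z,\qquad h,h'\in H,\quad a,a'\in H_0 .$$
Their number is $\sum_uN(u)N(u-z)$, a multiple of $4$.

On the other hand, by (D) each of the $(n+2)^2$ pairs $(a,a')$ extends to exactly one solution, unless $a-a'=z$, when it extends to $n+1$ solutions. The exception occurs exactly once, by (D) and the choice of $z$. So $4$ divides $(n+2)^2+n$, and hence $4\mid n$.

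It follows that $v\equiv n+1\equiv1$ or $5\pmod 8$. But $2\in H$ is a square modulo $v$, so $v\equiv\pm1\pmod8$. Therefore $8\mid n$, and $n\equiv8\pmod{24}$.

### Step 2. Proof of (b)

By Step 1, $3\nmid nv$. Let $\mathbb F$ be a finite field of characteristic $3$ containing a primitive $v$th root of unity $\zeta$ and a primitive $n$th root of unity $\mu$. In $\mathbb F$ we have
$$n=-1,\qquad \sum_{a\in\mathbb F_v^\times}\zeta^a=-1 .$$

In a cyclic group of order $n$, an element of order $d$ is the $(n/d)$th power of some generator. So we can choose a generator $gH$ of $Q$ and a positive divisor $\sigma$ of $n$ with $3H=g^\sigma H$. Define
$$C_s=g^sH,\qquad y_s=\sum_{a\in C_s}\zeta^a\qquad(s\in\mathbb Z/n\mathbb Z).$$
Then $\sum_ty_t=-1$, and
$$2C_s=C_s,\qquad 3C_s=C_{s+\sigma},\qquad -C_s=C_{s+n/2}.$$

Let $\rho$ be the Legendre symbol modulo $v$, with $\rho(0)=0$. It is trivial on $H$, so it equals $(-1)^s$ on $C_s$. In $\mathbb F_v$ both $-1$ and $-3=(2n+1)^2$ are squares. Hence $\rho(3)=1$, and $\sigma$ is even.

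We now verify (B1), (B2) and (B4) for every $s$, and (B3) for every $s\not\equiv n/2$.

**(B1).** Cubing is additive in $\mathbb F$, so $y_s^3=\sum_{a\in C_s}\zeta^{3a}=y_{s+\sigma}$. Applying this $n/\sigma$ times shows that $y_s\in\mathbb F_{3^{n/\sigma}}$.

**(B2).** By (D),
$$y_sy_{s+n/2}=\sum_{h,h'\in H}\zeta^{g^s(h-h')}=(n+1)+\sum_{a\ne0}\zeta^a=-1 .$$

**(B3).** If $s\not\equiv n/2$, then $-1\notin C_s$. Hence
$$\sum_ty_ty_{s+t}=\sum_{c\in C_s}\sum_{a\ne0}\zeta^{a(1+c)}=-(n+1)=0 .$$

**(B4).** For $u\in\mathbb F_v$ and $c\in\mathbb F_v^\times$ we claim that
$$\sum_{\substack{a\ne0\\ a+c^2/a=u}}\rho(a)=\rho(u-2c)+\rho(u+2c). \tag{1}$$
The sum runs over the roots of $T^2-uT+c^2$, whose discriminant is $\Delta=(u-2c)(u+2c)$.

- If $\Delta$ is a nonsquare, both sides are $0$.
- If $\Delta=0$, then $u=\pm2c$, the only root is $\pm c$, and both sides are $\rho(\pm c)$.
- If $\Delta$ is a nonzero square, there are two roots. Each satisfies $a(u+2c)=(a+c)^2$, so $\rho(a)=\rho(u+2c)=\rho(u-2c)$.

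This proves (1). Now $\sum_t(-1)^ty_ty_{2s-t}$ is the sum of $\rho(a)\zeta^{a+b}$ over all pairs $(a,b)$ with $ab\in C_{2s}$. Squaring is a bijection from $C_s$ to $C_{2s}$, so (1) gives
$$
\sum_t(-1)^ty_ty_{2s-t}
=\sum_{c\in C_s}\sum_{a\ne0}\rho(a)\zeta^{a+c^2/a}
=\sum_{c\in C_s}\bigl(\zeta^{2c}+\zeta^{-2c}\bigr)\sum_u\rho(u)\zeta^u .
$$
The two factors on the right are $y_s+y_{s+n/2}$ and $\sum_t(-1)^ty_t$. This proves (B4), and with it (b).

### Step 3. Part (a) follows from (b)

In this step, unmarked sums run over $\mathbb Z/n\mathbb Z$. Put
$$x=\mu^{3\sigma},\qquad x_s=\sum_j\mu^{sj}y_j .$$
Then $x^n=1$ and $x_0=-1$. Since $\mu^{n/2}=-1$, we also have $x_{n/2}=\sum_t(-1)^ty_t$. Multiplying out gives four identities, valid for any sequence $(y_j)$ in $\mathbb F$:

$$x^sx_s^3=\sum_j\mu^{3s(j+\sigma)}y_j^3, \tag{2}$$

$$\sum_t(-1)^tx_tx_{2s-t}=\sum_{i,j}\mu^{2sj}y_iy_j\sum_t\mu^{t(i-j+n/2)}=n\sum_j\mu^{2sj}y_jy_{j+n/2}, \tag{3}$$

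$$x_sx_{-s}=\sum_j\mu^{sj}\sum_ty_ty_{j+t}, \tag{4}$$

$$x_sx_{s+n/2}=\sum_j\mu^{sj}\sum_t(-1)^ty_ty_{j-t}. \tag{5}$$

**(A1).** By (B1), the right side of (2) is $x_{3s}$.

**(A2).** By (B2), the right side of (3) is $-n\sum_j\mu^{2sj}$, which is $0$ for $1\le s\le n/2-1$. On the left, the terms $t=0$ and $t=2s$ each equal $-x_{2s}$. So the remaining terms sum to $2x_{2s}$.

**(A3).** The inner sum in (4) is $0$ for $j\not\equiv n/2$, by (B3). For $j\equiv n/2$ it is $-n=1$, by (B2). Hence $x_sx_{-s}=\mu^{sn/2}=(-1)^s$.

**(A4).** For odd $j$ the inner sum in (5) vanishes, because the terms $t$ and $j-t$ cancel. Applying (B4) for $j=2k$ gives
$$x_sx_{s+n/2}=x_{n/2}\sum_{k=0}^{n/2-1}\mu^{2sk}(y_k+y_{k+n/2})=x_{n/2}\,x_{2s}.$$

This completes the proof of the theorem. ∎

## 3. The two systems are equivalent

This section is not needed for the theorem.

**Proposition.** *For every positive integer $n\equiv8\pmod{24}$, statement (a) holds if and only if statement (b) holds.*

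*Proof.* We enlarge the field when necessary so that it contains the $n$th roots of unity.

Suppose (b) holds. Equations (B2) and (B4) are unchanged by $s\mapsto s+n/2$, so they hold for all $s$. Equation (B3) is unchanged by $s\mapsto-s$, so it holds for all $s\not\equiv n/2$. Hence
$$\Bigl(\sum_ty_t\Bigr)^2=\sum_s\sum_ty_ty_{s+t}=-n=1.$$
The system is invariant under $y\mapsto-y$, so we may assume $\sum_ty_t=-1$. Step 3 uses nothing more, and gives (a).

Suppose (a) holds, and put $x_0=-1$. Then (A1), (A3) and (A4) hold for all $s$. Since $3\nmid n$, we can write $x=\mu^{3\sigma}$ with $\mu$ a primitive $n$th root of unity and $\sigma$ a positive divisor of $n$. The Vandermonde matrix $(\mu^{sj})$ is invertible, so there is a unique sequence $(y_j)$ with $x_s=\sum_j\mu^{sj}y_j$ for all $s$.

Invertibility also lets us compare coefficients in (2), (4) and (5), reversing the computations of Step 3. Thus (A1) gives (B1), and (A4) gives (B4). Likewise (A3) gives (B3), together with $\sum_jy_jy_{j+n/2}=1$.

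By (A2) and (3), we have $\sum_j\mu^{2sj}y_jy_{j+n/2}=0$ for $1\le s\le n/2-1$. The sequence $y_jy_{j+n/2}$ has period $n/2$, so it must be constant. Its value is $1/n=-1$, which is (B2).

Finally, (B1) places each $y_j$ in $\mathbb F_{3^{n/\sigma}}$. At $s=n/2$, equations (A3) and (A1) read $x_{n/2}^2=1$ and $x_{n/2}=(-1)^\sigma x_{n/2}^3$. So $\sigma$ is even. ∎

## Appendix. From Kantor's theorem to (D)

This standard translation is quoted without proof in [X1], and is included only for convenience.

Kantor's theorem [K, Theorem A] depends on the classification of finite simple groups. For a non-Desarguesian plane of order $n$ with a flag-transitive collineation group $G$, it states that $v=n^2+n+1$ is prime and that $G$ is a Frobenius group of odd order $v(n+1)$.

In particular $n$ is even. Since $n+1<v$, the Sylow $v$-subgroup of $G$ is normal. So we may identify the points with $\mathbb F_v$, and $G$ with the group of maps $z\mapsto hz+b$ for $h\in H$ and $b\in\mathbb F_v$.

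The stabiliser of a line $L$ has order $n+1$, so it contains no nontrivial translation. It is therefore generated by one map $z\mapsto hz+b$ with $\langle h\rangle=H$. Take the fixed point of this map as origin. Then $L$ is an $H$-invariant set of size $|H|$, hence a coset of $H$, and after rescaling $L=H$. The lines are the translates of $H$. Property (D) says that exactly one of them joins $0$ to any other given point.

It remains to see that $n>8$. Step 1 gives $n=2$ or $8\mid n$, so suppose $n\in\{2,8\}$. Identify the points of $\mathrm{PG}(2,n)$ with $\mathbb F_{n^3}^\times/\mathbb F_n^\times\cong\mathbb Z/v\mathbb Z$. The lines are the translates of the trace-zero line. That line is invariant under squaring, which is multiplication by $2$ on $\mathbb Z/v\mathbb Z$. Since $2$ has order $3$ modulo $7$ and order $9$ modulo $73$, the line is a coset of $H$. So our plane is isomorphic to $\mathrm{PG}(2,n)$, a contradiction.
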